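\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\B}{\mathrm{B}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Wild stabilizers and principalization]
{Wild stabilizers of orbifolds and principalization of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergh and Rydh asked whether blow-ups with smooth centers can give the
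stabilizers of a smooth stack in characteristic $p$ normal Sylow
$p$-subgroups. Over an algebraically closed field, we prove this for orbifolds
of dimension at most four, and for finite group actions on quasi-projective
varieties of dimension at most five. We show that a relative form of the
problem in dimension $n+2$ is equivalent to equivariant principalization of
ideals in dimension $n$. A positive answer for a single affine group already
implies resolution of singularities of projective varieties. Over imperfect
fields, there are counterexamples in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the problem in its simplest form. Fix an algebraically closed
field $k$ of characteristic $p>0$, and let a finite group $G$ act faithfully
on a smooth variety $U$ over $k$. Blowing up a smooth invariant subvariety can
only make the stabilizers smaller. How small can they be made?

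If $p$ does not divide the order of $G$, they can be made abelian. This is the
divisorialification theorem of Bergh--Rydh \cite[Theorem~A]{BR}, on which their
destackification theorem rests. Its proof needs no resolution of
singularities, because fixed loci of tame groups are smooth.

If $p$ divides the order of $G$, fixed loci can be singular. Moreover, a
$p$-group fixes a line in every non-zero representation, so such blow-ups never
remove all of its fixed points. The natural goal is then the condition
\emph{(NpS)}, which asks that every stabilizer have a normal Sylow
$p$-subgroup.

Abbes--Saito reach (NpS) by a normalized blow-up, which may destroy smoothness
\cite[Proposition~2.22]{AS}. Extending work of Reichstein--Youssin \cite{RY},
Bergh--Rydh show that (NpS) holds whenever the stacky locus lies in a simple
normal crossings divisor \cite[Theorem~C]{BR}. Thus it would follow from
equivariant embedded resolution on $U$. They ask whether (NpS) can be reached
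by smooth blow-ups, and suggest this as a step towards a new proof of Temkin's
theorem on $p$-alterations \cite{Temkin}; see \cite[Remark~8.3]{BR}.

We determine how much resolution this question requires. The answer is
principalization of ideals in two dimensions fewer.

\subsection*{Main results}
A \emph{stack} will mean a Deligne--Mumford stack of finite type over $k$ with
finite inertia. An \emph{orbifold} is a smooth stack with a dense open substack
that is an algebraic space. Points are $k$-points unless otherwise stated.

\begin{theoremalpha}[Normal Sylow subgroups]\label{TM:low}
Let $X$ be an orbifold. Assume that $\dim X\leq 4$, or that $X=[U/G]$ with $G$
finite and $U$ quasi-projective of dimension $5$. Then there is a sequence
\[
X_m\to\cdots\to X_0=X
\]
of blow-ups with smooth centers such that every stabilizer of $X_m$ has the
form $P\rtimes\Delta$, with $P$ a $p$-group and $\Delta$ abelian of order prime
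to $p$. No point of any center has a $p$-group as its stabilizer.
\end{theoremalpha}

A \emph{principalization sequence} for an ideal repeatedly blows up a smooth
center inside its zero scheme and divides by the ideal of the exceptional
divisor, until the unit ideal is reached (Definition~\ref{D:princ}). In the
next theorem, the normal subgroup $N$ amounts to working relative to
$\B(G/N)$.

\begin{theoremalpha}[Equivalence with principalization]\label{TM:equiv}
For each $n\geq 0$, the following statements are equivalent.
\begin{enumerate}
\item Let $G$ be a finite group acting faithfully on a smooth connected
quasi-projective variety $U$ of dimension $\leq n+2$, and let $N\subseteq G$ be
a normal subgroup. Then there is a sequence $U_m\to\cdots\to U_0=U$ of blow-ups
with smooth $G$-invariant centers such that
\begin{enumerate}
\item no point of any center has a $p$-group as its stabilizer in $N$;
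\item all stabilizers of $N$ on $U_m$ have normal Sylow $p$-subgroups.
\end{enumerate}
\item Let $\Gamma$ be a finite group acting on a smooth quasi-projective scheme
$Y$ of dimension $\leq n$. Then every invariant ideal on $Y$ has a
$\Gamma$-equivariant principalization sequence.
\end{enumerate}
\end{theoremalpha}

The implication (2)$\Rightarrow$(1) has a version for arbitrary orbifolds,
Theorem~\ref{T:main}. The dimension in which it uses principalization is
bounded by that of the fixed loci of certain tame elements, which can be much
smaller than $\dim X-2$.

\subsection*{Unrestricted centers}
The next two results place no condition on the centers other than being smooth
and nowhere dense. Let $q>2$ be a power of $p$ and put
$G_q=\FF_q^2\rtimes\GL_2(\FF_q)$.

\begin{theoremalpha}[Resolution from a single group]\label{TM:res}
Assume that every faithful action of $G_q$ on a smooth projective variety of
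dimension $n+3$ satisfies \textup{(NpS)} after a sequence of blow-ups with
smooth invariant centers. Then every projective variety of dimension $n$ over
$k$ has a projective resolution of singularities.
\end{theoremalpha}

The question in \cite{BR} is posed over an arbitrary field. In that generality
the answer is negative, although the tame theorem holds over any base.

\begin{theoremalpha}[Imperfect fields]\label{TM:imperfect}
Let $k_0\supseteq\FF_q$ be an imperfect field. There is a faithful action of
$G_q$ on $\mathbb{A}^3_{k_0}$ for which no sequence of blow-ups with invariant
centers, smooth over $k_0$, achieves \textup{(NpS)}.
\end{theoremalpha}

\subsection*{Limits of the results}
We do not prove a destackification theorem for wild stacks, and we do not
settle the question unconditionally in dimension six or more. By
Theorems~\ref{TM:equiv} and~\ref{TM:res}, dimension six already involves
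principalization on fourfolds, and dimension seven their resolution.
Higher-dimensional resolution theorems in positive characteristic have recently
been announced \cite{Anon,PS}. We have not verified them and do not use them.

\subsection*{Relation to earlier methods}
Following \cite[Section~6]{BR} and \cite{Bergh}, we keep track of the part of
each stabilizer that acts trivially on the exceptional line bundles. In the
tame case, one blows up its fixed locus. We use instead the fixed loci of its
Sylow $\ell$-subgroups, for $\ell\neq p$, and separate them starting from their
deepest intersections, as for subspace arrangements in \cite{DCP}. These
intersections can be arbitrarily singular. However, they can be principalized
on a single branch, and Sylow's theorem makes the resulting centers invariant.

The deep input to Theorem~\ref{TM:low} is the canonical resolution of excellent
surfaces by Cossart--Jannsen--Saito \cite{CJS}. Without a group action,
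principalization on threefolds is well known; see \cite{CP,Cutkosky}.

\subsection*{Outline}
Section~\ref{S:prelim} collects facts on fixed loci and blow-ups. In
Section~\ref{S:marked} we introduce marked orbifolds and their charts. In
Section~\ref{S:sylow} we construct the stack of Sylow subgroups, and in
Section~\ref{S:main} we use it to prove Theorem~\ref{TM:low} and one half of
Theorem~\ref{TM:equiv}. Section~\ref{S:converse} contains the other half,
together with Theorems~\ref{TM:res} and~\ref{TM:imperfect}. The appendix
provides equivariant principalization in low dimensions.

\section{Preliminaries}\label{S:prelim}

\subsection{Tame fixed loci}\label{SS:tame}
Let $Q$ be a finite group of order prime to $p$ acting on a smooth separated
scheme $U$. The fixed scheme $U^Q$ is smooth, with tangent space $(T_uU)^Q$ at
$u$ \cite[Section~3]{Edixhoven}. In particular, if $Q$ fixes $u$ and acts
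trivially on $T_uU$, then it acts trivially on the connected component of $u$.

\subsection{Strict transforms}\label{SS:strict}
Let $Z$ and $V$ be smooth closed subschemes of a smooth scheme $U$. Let
$U'\to U$ be the blow-up in $Z$, with exceptional divisor $E$. The strict
transform $V'$ of $V$ is the blow-up of $V$ in $Z\cap V$. In \'etale
coordinates in which both subschemes are coordinate subspaces, one sees that
\begin{equation}\label{E:strict}
I_{V'}=
\begin{cases}
I_V\sO_{U'}\cdot I_E^{-1} & \text{if } Z\subseteq V,\\
I_V\sO_{U'} & \text{if $Z$ is transversal to $V$.}
\end{cases}
\end{equation}
A point of $E$ is a pair $u'=(z,\lambda)$, where $\lambda$ is a line in the
normal space $N_z$ of $Z$ at $z$. The fiber of $\sO(E)$ at $u'$ is $\lambda$,
and $T_{u'}U'$ has a natural filtration with quotients
\begin{equation}\label{E:tangent}
\Hom(\lambda,N_z/\lambda),\qquad T_zZ,\qquad \lambda.
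\end{equation}

\subsection{Principalization sequences}

\begin{definition}\label{D:princ}
Let $I$ be a coherent ideal on a smooth stack $Y$. If $Z\subseteq V(I)$ is a
smooth closed substack and $Y'$ is the blow-up in $Z$, then
$I\sO_{Y'}\cdot I_E^{-1}$ is the \emph{controlled transform} of $I$. A
\emph{principalization sequence} for $I$ is a sequence of such blow-ups and
controlled transforms
\[
(Y_m,I_m)\to\cdots\to(Y_0,I_0)=(Y,I)
\]
with $I_m=\sO_{Y_m}$.
\end{definition}

This is order reduction for the marked ideal $(I,1)$, with no normal crossings
condition. A center may be a divisor, in which case only the ideal changes. It
may also be a connected component on which the ideal vanishes, in which case
that component is removed.

By a \emph{quasi-projective quotient} we mean a stack $[Y/\Gamma]$ with
$\Gamma$ finite and $Y$ smooth and quasi-projective. A principalization
sequence on it is an equivariant one on $Y$. To construct one, we may assume
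that $Y$ is connected, by replacing $\Gamma$ with the stabilizer of a component
and translating the centers. We may then also assume that $\Gamma$ acts
faithfully and that $I\neq 0$.

\section{Marked orbifolds}\label{S:marked}

Fix a stack $S$. We will need $S=\Spec k$ and $S=\B(G/N)$.

\begin{definition}
A \emph{marked orbifold} is an orbifold $X$ with a morphism
$\tau\colon X\to S\times\B\Gm^r$ for some $r\geq 0$. For a point $x$ with
stabilizer $G_x$, we put
\[
K_x=\ker\bigl(G_x\to\Aut(\tau(x))\bigr).
\]
We let $d(X,\tau)$ be the maximum of $\dim\,(T_xX)^g$ over all points $x$ and
all $g\in K_x\smallsetminus\{1\}$ of order prime to $p$. It is $-\infty$ if
there are no such elements.

If $X'\to X$ is a blow-up with smooth center and exceptional divisor $E$, we
mark $X'$ by $\tau'=(\tau,\sO(E))\colon X'\to S\times\B\Gm^{r+1}$.
\end{definition}

\begin{lemma}\label{L:monotone}
If $x'\in X'$ lies over $x\in X$, then $K_{x'}\subseteq K_x$. Moreover,
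$d(X',\tau')\leq d(X,\tau)$.
\end{lemma}
\begin{proof}
The first claim holds because blow-ups are representable. For the second, we
may assume that $x'=(x,\lambda)$ lies on $E$. An element $g\in K_{x'}$ acts
trivially on $\lambda$. If its order is prime to $p$, then \eqref{E:tangent}
shows that $T_{x'}X'\cong T_xX$ as representations of $\langle g\rangle$.
\end{proof}

\subsection{Charts}\label{SS:charts}
Let $x$ be a point of a marked orbifold and put $G=G_x$. By the local structure
of Deligne--Mumford stacks \cite[Lemma~2.2.3]{AV}, there is an \'etale
stabilizer preserving morphism $[U/G]\to X$, with $U$ a smooth separated scheme
and $u\in U$ a fixed point over $x$. For each subgroup $Q$ of order prime to
$p$, remove from $U$ the connected components of $U^Q$ which miss $u$. The
removed set is closed and invariant. We call the result a \emph{chart} at $x$.

In a chart, each such $U^Q$ is connected. Over it, $\tau$ induces a
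homomorphism from $Q$ to the automorphism group scheme of the corresponding
object of $S\times\B\Gm^r$. Triviality of this homomorphism is an open and
closed condition. Indeed, the inertia of $S$ is unramified and separated, and
characters of $Q$ take values in the \'etale group scheme $\mu_{|Q|}$. Hence
the homomorphism is trivial over all of $U^Q$ if $Q\subseteq K_x$, and is
nowhere trivial otherwise.

The gain of two dimensions comes from the canonical bundle.

\begin{lemma}\label{L:two}
If $\omega_X$ is one of the line bundles of the marking, then
$d(X,\tau)\leq\dim X-2$.
\end{lemma}
\begin{proof}
Let $g\in K_x\smallsetminus\{1\}$ have order prime to $p$. Its action on $T_xX$
is diagonalizable. It is non-trivial by Section~\ref{SS:tame}, since $X$ is an
orbifold. As its determinant is $1$, at least two eigenvalues differ from $1$.
\end{proof}

\section{The stack of Sylow subgroups}\label{S:sylow}

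Let $(X,\tau)$ be a marked orbifold and let $\ell\neq p$ be a prime. A pair of
integers $(a,s)$ is a \emph{bound} for $X$ if, for every point $x$, the order
of $K_x$ is not divisible by $\ell^{a+1}$ and $K_x$ has at most $s$ subgroups
of order $\ell^a$. Such subgroups, when they exist, are the Sylow
$\ell$-subgroups of $K_x$. Bounds exist because $X$ is of finite type, and they
are preserved by blow-ups by Lemma~\ref{L:monotone}. In this section we fix a
bound with $a,s\geq 1$.

\begin{definition}
Let $\nu\colon F\to X$ be the stack of pairs $(\xi,Q)$, where $\xi$ is an
object of $X$ over a scheme and $Q\subseteq\Aut(\xi)$ is a finite \'etale
subgroup scheme of order $\ell^a$ which maps trivially to $\Aut(\tau(\xi))$.
\end{definition}

Consider a chart $[U/G]$ at $x$, and let $\mathcal{Q}$ be the set of subgroups
of $K_x$ of order $\ell^a$. A finite \'etale subgroup scheme of the constant
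group $G$ is locally constant. So Section~\ref{SS:charts} gives
\begin{equation}\label{E:F}
F\times_XU=\coprod_{Q\in\mathcal{Q}}U^Q.
\end{equation}
Thus $\nu$ is representable, finite and unramified, and $F$ is a smooth stack
of dimension at most $d(X,\tau)$. If $X$ is a quasi-projective quotient, then
so is $F$, since it is finite over $X$.

\begin{definition}
The \emph{$s$-fold locus} $T\subseteq X$ is the closed substack defined by the
Fitting ideal $\Fit_{s-1}(\nu_*\sO_F)$. We put $T_F=T\times_XF$.
\end{definition}

In a chart, $\nu_*\sO_F$ is $\bigoplus_{Q\in\mathcal{Q}}\sO_U/I_{U^Q}$. If
$|\mathcal{Q}|<s$, then $T$ does not meet the chart. If $|\mathcal{Q}|=s$, then
the Fitting ideal is generated by the entries of a presentation matrix, so
\begin{equation}\label{E:T}
I_T\sO_U=\sum_{Q\in\mathcal{Q}}I_{U^Q}.
\end{equation}
In this case $T\times_XU=U^R$, where $R\subseteq K_x$ is the subgroup generated
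by the members of $\mathcal{Q}$. The order of $R$ may be divisible by $p$, and
$T$ may be singular.

\begin{proposition}[Descent of centers]\label{P:descent}
The morphism $T_F\to T$ is finite, \'etale and surjective. Every closed
substack $Z_F\subseteq T_F$ is the inverse image of a unique closed substack
$Z\subseteq T$. If $Z_F$ is smooth, then so is $Z$.
\end{proposition}
\begin{proof}
In a chart with $|\mathcal{Q}|=s$, the morphism is
$\coprod_{Q\in\mathcal{Q}}U^R\to U^R$. This proves the first claim, as well as
uniqueness and smoothness of $Z$.

By descent, existence can be checked in charts. There $Z_F$ is a family of
closed subschemes $Z_Q\subseteq U^R$ satisfying $gZ_Q=Z_{gQg^{-1}}$ for all
$g\in G$. The members of $\mathcal{Q}$ are Sylow subgroups of $R$, so $R$
permutes them transitively. But $R$ acts trivially on the scheme $U^R$. Hence
all the $Z_Q$ are equal.
\end{proof}

\begin{proposition}[Transformation law]\label{P:transform}
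Let $Z\subseteq T$ be a smooth closed substack and put $Z_F=\nu^{-1}(Z)$. Let
$X'$ be the marked blow-up in $Z$, and define $F'$, $T'$ and $T'_{F'}$ using
the same bound $(a,s)$. Then $F'\to F$ is the blow-up in $Z_F$, and the ideal
of $T'_{F'}$ is the controlled transform of the ideal of $T_F$.
\end{proposition}
\begin{proof}
There is a natural morphism $F'\to F$, since $X'\to X$ is representable. Both
claims can be checked over a chart $[U/G]$ of $X$. They are clear if $T$ misses
the chart, so assume that $|\mathcal{Q}|=s$. Let $U'$ be the induced blow-up of
$U$. Its center is contained in $U^Q$ for every $Q\in\mathcal{Q}$.

We have $F'\times_{X'}U'=\coprod_{Q\in\mathcal{Q}}V_Q$, where $V_Q$ is the open
and closed part of $(U')^Q$ on which $Q$ acts trivially on $\sO(E)$. Away from
$E$, this is $U^Q$. A point $(z,\lambda)$ of $E$ lies in $V_Q$ exactly when
$\lambda\subseteq N_z^Q$. Since $Q$ is tame, $N_z^Q$ is the normal space of the
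center inside $U^Q$. Therefore $V_Q$ and the strict transform of $U^Q$ have the
same points. Both are smooth, so they are equal. This proves the first claim.

By \eqref{E:strict} and \eqref{E:T}, the ideal of $T'$ on $U'$ is
\[
\sum_{Q\in\mathcal{Q}}I_{V_Q}
=\sum_{Q\in\mathcal{Q}}I_{U^Q}\sO_{U'}\cdot I_E^{-1}
=I_T\sO_{U'}\cdot I_E^{-1}.
\]
The second claim follows by restricting to $V_Q$, because $E\cap V_Q$ is the
exceptional divisor of $V_Q\to U^Q$.
\end{proof}

\section{Reduction of stabilizers}\label{S:main}

\begin{theorem}\label{T:main}
Let $(X,\tau)$ be a marked orbifold. Assume that every ideal on every smooth
stack of dimension at most $d(X,\tau)$ has a principalization sequence. If $X$
is a quasi-projective quotient, it suffices to assume this for quasi-projective
quotients. Then there is a sequence of marked blow-ups
$X_m\to\cdots\to X_0=X$ with smooth centers such that
\begin{enumerate}
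\item $K_z$ is not a $p$-group for any point $z$ of any center;
\item $K_x$ is a $p$-group for every point $x$ of $X_m$.
\end{enumerate}
In particular, the stabilizers of $X_m$ relative to $S$ have the form
$P\rtimes\Delta$, with $P$ a $p$-group and $\Delta$ abelian of order prime
to~$p$.
\end{theorem}
\begin{proof}
By Lemma~\ref{L:monotone}, the hypothesis persists under blow-ups. Fix a prime
$\ell\neq p$ and a bound $(a,s)$ with $a,s\geq 1$. Choose a principalization
sequence for the ideal of $T_F$ on $F$.

By Proposition~\ref{P:descent}, its first center comes from a smooth closed
substack of $T$, which we blow up on $X$. By Proposition~\ref{P:transform},
this performs the first step of the chosen sequence on $(F,T_F)$. We continue
in this way through the whole sequence. Each center lies in an $s$-fold locus,
so $\ell$ divides $|K_z|$ at each of its points.

At the end $T_F$ is empty, hence so is $T$, and $(a,s-1)$ is a bound.
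Repeating, we reach the bound $(a,0)$. Then no $K_x$ has order divisible by
$\ell^a$, so there is a bound $(a-1,s')$. By induction on $a$, we arrange that
$\ell$ divides the order of no $K_x$. Later blow-ups preserve this. Only
finitely many primes need to be treated, which proves (1) and (2).

Finally, the relative stabilizer at a point $x$ of $X_m$ is an extension of a
finite subgroup $\Delta$ of a torus by the $p$-group $K_x$. The order of
$\Delta$ is prime to $p$, so the extension splits by the Schur--Zassenhaus
theorem.
\end{proof}

\begin{remark}
The principalization sequences in this proof need not be functorial. Sylow's
theorem makes every center on $T_F$ descend, however it was chosen.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{TM:low}]
Take $S=\Spec k$ and mark $X$ by $\omega_X$. Then $d(X,\tau)\leq\dim X-2$ by
Lemma~\ref{L:two}. The hypothesis of Theorem~\ref{T:main} holds by
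Propositions~\ref{P:dim2} and~\ref{P:dim3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TM:equiv}, \textup{(2)$\Rightarrow$(1)}]
Take $X=[U/G]$, marked by the morphism to $S=\B(G/N)$ and by $\omega_X$. The
relative stabilizers are the stabilizers in $N$. Now apply Lemma~\ref{L:two}
and Theorem~\ref{T:main}.
\end{proof}

\section{From stabilizers to ideals}\label{S:converse}

We now encode an arbitrary ideal in a group action, using two additional
dimensions. Fix a power $q>2$ of $p$.

\subsection{The construction}\label{SS:construction}
Let $\Gamma$ be a finite group acting faithfully on a smooth connected
quasi-projective variety $Y$, and let $I\neq 0$ be an invariant ideal. Choose a
$\Gamma$-linearized line bundle $L$ and a finite $\Gamma$-stable
$\FF_q$-subspace $A\subseteq H^0(Y,I\otimes L)$ which generates $I\otimes L$.
For example, take $L$ sufficiently ample, and let $A$ be spanned by the
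translates of finitely many generators.

Let $U$ be the total space of $L\oplus L$, and identify $Y$ with the zero
section. The group $B=A\oplus A$ acts on $U$ by translation, and
$H=\GL_2(\FF_q)$ acts linearly on the fibers. We put
\[
N=B\rtimes H,\qquad G=B\rtimes(H\times\Gamma).
\]
Then $G$ acts faithfully on $U$, and $N$ is normal in $G$. The
scheme-theoretic intersection $\bigcap_{b\in B}bY$ is $V(I)\subseteq Y$.

The group $H$ acts irreducibly on $k^2$ and has no normal Sylow $p$-subgroup.
Fix a scalar $\zeta\in H\smallsetminus\{1\}$. Its order is prime to $p$.

\subsection{Following the zero section}\label{SS:follow}
Suppose that $U_r\to\cdots\to U_0=U$ is a sequence of blow-ups with smooth,
invariant, nowhere dense centers $Z_i\subset U_i$, and that all stabilizers of
$N$ on $U_r$ have normal Sylow $p$-subgroups. Let $Y_i\subseteq U_i$ be the
strict transform of $Y$.

Having a normal Sylow $p$-subgroup passes to subgroups, so $H$ has no fixed
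point on $U_r$. But $H$ fixes each $Y_i$ pointwise. Hence there is a first
index $m<r$ with $Y_m\subseteq Z_m$. For $i\leq m$, let
$J_i\subseteq\sO_{Y_i}$ be the ideal of $\bigcap_{b\in B}bY_i$. It is
$\Gamma$-invariant, and $J_0=I$.

\begin{proposition}\label{P:follow}
The following hold for $0\leq i\leq m$.
\begin{enumerate}
\item $Y_i$ is smooth, and its normal space at each point is the standard
representation of $H$.
\item Each connected component $C$ of $Z_i$ is contained in $Y_i$ or is
transversal to it. In particular, $Z_i\cap Y_i$ is smooth.
\item If $C$ meets $V(J_i)$, then $C$ is $N$-stable. If in addition
$C\subseteq Y_i$, then $C\subseteq V(J_i)$ and, for $i<m$, the ideal $J_{i+1}$
is the controlled transform of $J_i$ over a neighborhood of $C$.
\end{enumerate}
Furthermore, $J_m$ is the unit ideal.
\end{proposition}
\begin{proof}
Statement (1) holds for $i=0$. Assume it for $i$. Then $Y_i$ is a connected
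component of the fixed locus of $\zeta$, by Section~\ref{SS:tame}. Let $C$ meet
$Y_i$ at $y$. As $H$ fixes $y$, it preserves $C$. The eigenspaces of $\zeta$
give an $H$-stable decomposition
\[
T_yU_i=T_yY_i\oplus W,
\]
where $W$ is the standard representation. The subspace $T_yC$ is the sum of its
intersections with the two summands, and $T_yC\cap W$ is either $0$ or $W$. If
it is $0$ for some $y$, then $\zeta$ acts trivially on $C$, so
$C\subseteq Y_i$. Otherwise $C$ is transversal to $Y_i$. This proves (2).

If $i<m$, then $Y_{i+1}$ is the blow-up of $Y_i$ in the smooth subscheme
$Z_i\cap Y_i$, so it is smooth. By \eqref{E:strict}, its normal bundle is the
pull-back of that of $Y_i$, twisted by the ideal of a divisor on $Y_{i+1}$.
Since $H$ acts trivially on this ideal, (1) holds for $i+1$.

For (3), let $y\in C\cap V(J_i)$. For each $b\in B$, the point $y$ lies on
$bY_i$, so it is fixed by $b\zeta b^{-1}$. It is therefore fixed by
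$b\zeta b^{-1}\zeta^{-1}$, which is translation by $(1-\zeta)b$. These
translations exhaust $B$. Thus $N$ fixes $y$ and preserves $C$. If
$C\subseteq Y_i$, then $C=bC\subseteq bY_i$ for all $b$. Applying
\eqref{E:strict} to each $bY_i$ and summing the ideals gives the rest of (3).

Finally, let $C$ be the component of $Z_m$ containing $Y_m$. If it were
transversal to $Y_m$, it would be open in $U_m$. So $C=Y_m$. If $V(J_m)$ were
non-empty, (3) would give $bY_m=Y_m$, and hence $bY=Y$, for all $b\in B$. This
contradicts $I\neq 0$.
\end{proof}

\begin{lemma}\label{L:divisor}
Let $D\subseteq V(I)$ be a prime divisor of $Y$. For some $i<m$, the strict
transform of $D$ in $Y_i$ is a connected component of $Z_i\cap Y_i$.
\end{lemma}
\begin{proof}
Suppose that no $Z_i$ with $i<m$ contains the generic point of the strict
transform of $D$. Then $U_m\to U$ is an isomorphism near the generic point of
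$D$, so $J_m$ is not the unit ideal, a contradiction. Take the first $i$ for
which $Z_i$ contains this point. Then $Z_i\cap Y_i$ is smooth and nowhere dense
in $Y_i$, so a prime divisor contained in it is one of its components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TM:equiv}, \textup{(1)$\Rightarrow$(2)}]
We may assume that $Y$, $\Gamma$ and $I$ are as in
Section~\ref{SS:construction}. Since $\dim U\leq n+2$, statement (1) gives a
sequence as in Section~\ref{SS:follow} which also satisfies (a).

We claim that every component $C$ of $Z_i$ meeting $V(J_i)$ is contained in
$Y_i$. Suppose not, and let $y\in C\cap V(J_i)$. By Proposition~\ref{P:follow},
the group $N$ acts on $C$, and $T_yC$ contains the standard representation of
$H$. Let $M$ be the kernel of the action of $N$ on $C$. Then $M$ is normal in
$N$ and $M\cap H=1$.

Let $bh\in M$, with $b\in B$ and $h\in H$. Its commutator with $\zeta$ is the
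translation $(1-\zeta)b$, which therefore lies in $M$. Conjugating by the
scalar $(1-\zeta)^{-1}\in H$ gives $b\in M$. Hence $h\in M$, and so $h=1$. Thus
$M\subseteq B$ is a $p$-group. But $M$ is the stabilizer in $N$ of a general
point of $C$. This contradicts (a) and proves the claim.

It remains to discard the components of the centers which miss $V(J_i)$. We
construct an equivariant sequence of blow-ups and controlled transforms
$(Y'_i,I_i)$, starting at $(Y,I)$. At the same time, we construct equivariant
isomorphisms between open neighborhoods of $V(I_i)\subseteq Y'_i$ and
$V(J_i)\subseteq Y_i$ which match the two ideals.

Given these data for $i<m$, let $Z'_i$ be the union of the components of $Z_i$
meeting $V(J_i)$. By the claim and Proposition~\ref{P:follow}(3), it is a
smooth $\Gamma$-invariant closed subscheme of $V(J_i)\cong V(I_i)$. Shrink the
neighborhoods so that they avoid the other components of $Z_i$, and blow up
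$Y'_i$ in $Z'_i$. By Proposition~\ref{P:follow}(3), the inverse images of the
neighborhoods have the required property. Since $J_m$ is the unit ideal, so is
$I_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TM:res}]
Let $V$ be a projective variety of dimension $n$. A general linear projection
gives a finite birational morphism from $V$ to a hypersurface
$D=\{f=0\}\subset\mathbb{P}^{n+1}$. Apply Section~\ref{SS:construction} with
$Y=\mathbb{P}^{n+1}$, $\Gamma=1$, $L=\sO(\deg f)$ and $A=\FF_qf$. Then $G=G_q$.

The action on $U$ is affine on the fibers, so it extends to the projective
completion of $L\oplus L$. This is a smooth projective variety of dimension
$n+3$. Apply the hypothesis to it and restrict the sequence to $U$. By
Lemma~\ref{L:divisor}, some strict transform $D_i$ of $D$ is smooth. The
projective birational morphism $D_i\to D$ factors through the normalization of
$D$, and hence through $V$.
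\end{proof}

\begin{proof}[Proof of Theorem~\ref{TM:imperfect}]
Choose $c\in k_0\smallsetminus k_0^p$. Let $(b,h)\in G_q$ act on
$\mathbb{A}^1\times\mathbb{A}^2$ by
\[
(y,v)\longmapsto\bigl(y,\;hv+(y^p-c)b\bigr).
\]
Suppose that a sequence as in the statement achieves (NpS). Over an algebraic
closure of $k_0$, we are in the situation of Section~\ref{SS:follow}, with
$Y_i\cong\mathbb{A}^1$ for all $i\leq m$. The schemes $Z_i\cap Y_i$ are defined
over $k_0$. By Proposition~\ref{P:follow} and Lemma~\ref{L:divisor}, one of
them is finite \'etale over $k_0$ and contains the closed point $y^p=c$. This
is impossible, because that point has inseparable residue field.
\end{proof}

\appendix
\section{Equivariant principalization in low dimensions}

An ideal on a smooth stack which vanishes on no component factors uniquely as
$I=\sO(-D)\cdot J$, with $D$ an effective divisor and $V(J)$ of codimension at
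least two. We call $J$ the \emph{non-divisorial part} of $I$. Under a blow-up,
the non-divisorial part of the controlled transform of $I$ equals that of the
inverse image of $J$. This ideal is the \emph{weak transform} of $J$.

\begin{proposition}\label{P:dim2}
Every ideal on a smooth stack of dimension at most two has a principalization
sequence.
\end{proposition}
\begin{proof}
This is the classical procedure. First remove the components on which the ideal
vanishes. Next blow up $V(J)_{\mathrm{red}}$ repeatedly, replacing $J$ by its
weak transform. This stops, because the colength of $J$ on an \'etale atlas
drops at each step.

Now $I=\sO(-D)$. For each irreducible component of $D$, blow up its singular
points until its strict transform is smooth. This stops by resolution of curves
on an atlas. Exceptional curves are smooth, and smooth curves stay smooth.
Finally, blow up the components of the resulting divisor one at a time. Each of
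these last steps lowers one multiplicity by one.
\end{proof}

For threefolds we use the following two results. They are Theorems~0.1 and~0.3
in the arXiv version of \cite{CJS}.

\begin{theorem}[Cossart--Jannsen--Saito]\label{T:CJS}
Let $\Sigma$ be a reduced excellent noetherian scheme of dimension at most two.
\begin{enumerate}
\item There is a canonical sequence of blow-ups
$\widetilde\Sigma_m\to\cdots\to\widetilde\Sigma_0=\Sigma$, with regular centers
contained in the singular loci, such that $\widetilde\Sigma_m$ is regular. It
is compatible with all automorphisms of the scheme $\Sigma$.
\item Let $\Sigma$ be closed in a regular excellent scheme $Y$. There is a
canonical sequence of blow-ups of $Y$ after which the strict transform of
$\Sigma$ is regular. Its centers are regular, lie on the strict transforms of
$\Sigma$, and have normal crossings with the exceptional divisors. It is
compatible with automorphisms of the pair.
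\end{enumerate}
\end{theorem}

We pass from surfaces to ideals by the generic member of a linear system, a
device that goes back to Zariski.

\begin{proposition}\label{P:dim3}
Let $\Gamma$ be a finite group acting on a smooth quasi-projective threefold
$Y$. Every invariant ideal $I$ has an equivariant principalization sequence.
\end{proposition}
\begin{proof}
We may assume that $Y$ is connected and $I\neq 0$. Let $J$ be the
non-divisorial part of $I$. We first make its weak transform trivial.

Choose a linearized line bundle $L$ and a finite $\Gamma$-stable set $\Phi$ of
sections generating $J^2\otimes L$. Let $\kappa=k(t_\varphi:\varphi\in\Phi)$,
with $\Gamma$ permuting the variables. Let $\Sigma\subset Y_\kappa$ be the zero
scheme of $\sum t_\varphi\varphi$. It is stable under the diagonal action of
$\Gamma$. Call a subscheme \emph{constant} if it is obtained by base change
from $k$ to $\kappa$.

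Suppose that $Y_i\to\cdots\to Y_0=Y$ is any sequence of blow-ups with smooth
centers in the zero schemes of the successive weak transforms of $J$, and let
$J_i$ be the last of these transforms. After their common divisorial factor is
removed, the sections in $\Phi$ generate a twist of $J_i^2$. They define a
divisor $\Sigma_i\subset(Y_i)_\kappa$ as above, with the following properties.
\begin{enumerate}
\item[(i)] $\Sigma_i$ is regular outside $V(J_i)_\kappa$. Indeed, there it is
the generic fiber over $\mathbb{A}^\Phi$ of a vector bundle on
$Y_i\smallsetminus V(J_i)$. In particular, the Cartier divisor $\Sigma_i$ is
generically reduced, hence reduced.
\item[(ii)] $\Sigma_i$ contains every constant closed point of $V(J_i)_\kappa$
and is singular there, since its equation lies in the square of the maximal
ideal.
\item[(iii)] $\Sigma_i$ contains no constant divisor, since $V(J_i)$ has
codimension at least two. Hence $\Sigma_i$ is the strict transform of $\Sigma$.
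\end{enumerate}

Apply Theorem~\ref{T:CJS}(1) to $\Sigma$, and let
$C_i\subset\widetilde\Sigma_i$ be the centers. We construct an equivariant
sequence $Y_i$ as above. Along with it, we construct invariant open subsets
$W_i\subseteq\Sigma_i$ containing all constant closed points of
$V(J_i)_\kappa$, and equivariant open immersions $W_i\to\widetilde\Sigma_i$. We
start with $W_0=\Sigma$.

By (i), the regular scheme $C_i\cap W_i$ lies in $V(J_i)_\kappa$, which has
dimension at most one. So its one-dimensional components are restrictions of
constant curves. Remove from $W_i$ the finitely many non-constant isolated
points of $C_i\cap W_i$. Then
\[
C_i\cap W_i=(Z_i)_\kappa\cap W_i
\]
for a reduced invariant closed subscheme $Z_i\subseteq V(J_i)$. It is smooth,
because $(Z_i)_\kappa$ is regular at every constant closed point. Let $Y_{i+1}$
be the blow-up in $Z_i$, and let $W_{i+1}$ be the inverse image of $W_i$ in
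$\Sigma_{i+1}$. By (iii), this is the blow-up of $W_i$ in $C_i\cap W_i$, so it
is open in $\widetilde\Sigma_{i+1}$. It contains the required constant points,
since $V(J_{i+1})$ maps into $V(J_i)$.

At the end $W_m$ is regular, so $V(J_m)$ is empty by (ii). All centers lie in
the zero schemes of the controlled transforms of $I$. We may therefore assume
that $I=\sO(-D)$.

Now apply Theorem~\ref{T:CJS}(2) to $D_{\mathrm{red}}\subset Y$. The centers
lie on the strict transforms of $D_{\mathrm{red}}$, and hence in the zero
schemes of the controlled transforms of $I$. Afterwards, the ideal defines a
divisor supported on the strict transforms of $D_{\mathrm{red}}$ and of the
exceptional divisors. Each of these is smooth and invariant. Thus every
$\Gamma$-orbit of irreducible components of the support is a smooth divisor.
Blowing up such orbits one at a time reduces the ideal to the unit ideal.
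\end{proof}

\end{document}
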